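\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}
\numberwithin{equation}{section}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}

\title[Necessary and sufficient conditions for persistence]{Necessary and Sufficient Conditions for the Persistence of Invariant Graphs of Dissipative Twist Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37J40; Secondary 37E40, 37D10}
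\keywords{Dissipative twist maps, invariant graphs, Lagrangian graphs, focal points}

\begin{abstract}
We determine when the invariant graph of an integrable dissipative twist map of $\T^d\times\R^d$ survives a perturbation for every value of the drift. For any dissipation matrix of spectral radius less than one, we give a linear condition on a convex set of derivatives which is necessary and sufficient for the global attractor to remain a graph. We also give explicit bounds that enlarge those of Kong, Massetti and Wang, and are exact for a natural family with normal dissipation matrix. For exact conformally symplectic maps with factor $\lambda$ we obtain a criterion for each individual potential $\Phi$: an invariant Lagrangian graph exists for every drift if and only if $D^2\Phi\ge-(1-\sqrt\lambda)^2I$. Beyond this threshold, a single trigonometric polynomial can destroy all continuous invariant graphs for all drifts at once. This closes the gap between the known orders $(1-\lambda)^2$ for persistence and $1-\lambda$ for destruction.
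\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the twist maps of $\T^d\times\R^d$, $d\ge1$, with lifts
\[
(x,y)\longmapsto\bigl(x+\alpha_1+\Lambda_1y+\phi_1(x),\ \alpha_2+\Lambda_2y+\phi_2(x)\bigr),
\]
where $\Lambda_1,\Lambda_2\in GL_d(\R)$ and $\phi_1,\phi_2$ are periodic and of class $C^1$. Throughout, the matrix $M=\Lambda_1\Lambda_2\Lambda_1^{-1}$ has spectral radius $\varrho(M)<1$. Put $y_0=(I-\Lambda_2)^{-1}\alpha_2$. In the coordinate $w=\Lambda_1(y-y_0)$ the map becomes
\begin{equation}\label{eq:map}
F^\phi_\omega(x,w)=\bigl(x+\omega+w+p(x),\ M(w+p(x))+\chi(x)\bigr),
\end{equation}
with \emph{drift} $\omega=\alpha_1+\Lambda_1y_0$ and \emph{perturbation} $\phi=(p,\chi)=(\phi_1,\Lambda_1\phi_2-M\phi_1)$. We assume that the Jacobian $\det(M-D\chi)$ never vanishes, so that $F_\omega^\phi$ is a diffeomorphism. The map is dissipative when the Jacobian takes values in $(0,1)$. For $\phi=0$ the global attractor is the zero section.

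Normal hyperbolicity \cite{HPS} shows that this graph persists under $C^1$-small perturbations. Kong, Massetti and Wang \cite[Theorem~1]{KMW} made the smallness explicit, following the one-dimensional work of Huang, Li and Wang \cite{HLW}. Writing $q=\|M\|$, and $a,b$ for the $C^1$ norms of $\chi,p$, they assume that for some $s\in(0,1)$
\begin{equation}\label{eq:KMW}
a+bs\le(1-s)(s-q),\qquad q+a<s^{r+1},
\end{equation}
with equality allowed in the second inequality if $r=1$. They conclude that the global attractor of a $C^r$ map is a $C^r$ graph, for every drift. Our aim is to replace this sufficient condition by conditions that are also necessary.

\subsection{Persistence for general perturbations}
For $\varrho(M)<\rho<1$ define
\[
\gamma(\rho)=
\begin{cases}
\displaystyle\min_{|z|=\rho}|z-1|\,\dist(z,\operatorname{spec}M),&\text{if $M$ is normal},\\[6pt]
\displaystyle(1-\rho)\min_{|z|=\rho}\|(zI-M)^{-1}\|^{-1},&\text{otherwise}.
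\end{cases}
\]

\begin{MainTheorem}[Explicit bounds]\label{thm:explicit}
Let $a=\|D\chi\|_{C^0}$ and $b=\|Dp\|_{C^0}$.
\begin{enumerate}
\item Suppose that for some $\rho\in(\varrho(M),1)$,
\begin{equation}\label{eq:freq}
a+b\rho<\gamma(\rho).
\end{equation}
Then, for every drift, the global attractor is a $C^1$ graph and attracts bounded sets exponentially. If $\phi\in C^r$, $1<r<\infty$, and \eqref{eq:freq} holds at two radii with $\rho_-<\rho_+^r$, the graph is of class $C^r$.
\item Let $M$ be normal and put $b_*(M)=\sup_\rho\gamma(\rho)/\rho$. For $\chi=0$, the condition $b<b_*(M)$ given by \textup{(i)} is optimal: for every $b'>b_*(M)$ there is a trigonometric polynomial $p$ with $\|p\|_{C^1}<b'$ such that $F^{(p,0)}_\omega$ has no continuous invariant graph for any $\omega$.
\end{enumerate}
\end{MainTheorem}

The assumption $\|M\|<1$ is no longer needed, and always $\gamma(\rho)\ge(1-\rho)(\rho-q)$. Under \eqref{eq:KMW}, the polynomial $(1-\rho)(\rho-q)-a-b\rho$ has roots $s_-\le s\le s_+$ in $[q,1]$, with product $q+a$. Taking $\rho_\pm$ between the roots and close to them, we see that part (i) contains \cite[Theorem~1]{KMW}, apart from the case of a double root at $r=1$. The gain can be large. If $M$ is $\lambda$ times the rotation of the plane by an angle $\varphi$, and $\chi=0$, then \eqref{eq:KMW} requires $b\le(1-\sqrt\lambda)^2$, whereas the choice $\rho=\sqrt\lambda$ gives
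\[
b_*(M)\ge(1-\lambda)\,|\sin(\varphi/2)|.
\]
Conditions on the resolvent in a weighted space are familiar from the theory of inertial manifolds; see \cite{Mik}.

For arbitrary $M$ and arbitrary convex constraints, the exact answer is expressed through the linear system
\begin{equation}\label{eq:linear}
\xi_{j+1}=\xi_j+\zeta_j+P_j\xi_j,\qquad
\zeta_{j+1}=M(\zeta_j+P_j\xi_j)+R_j\xi_j .
\end{equation}
We call a pair $K=(P,R)$ of real $d\times d$ matrices a \emph{letter}; thus $D\phi(x)$ is a letter. A \emph{class} is a convex set $\cU\ni0$ of letters, open in $\Mat_d\times\Mat_d$ or in $\Mat_d\times\{0\}$, on which $\det(M-R)\ne0$. It need not be bounded or symmetric.

\begin{MainTheorem}[Criterion for persistence]\label{thm:criterion}
For a class $\cU$ the following are equivalent.
\begin{enumerate}
\item For every compact $\cK\subset\cU$ there is $C$ such that, for all $n$, every solution of \eqref{eq:linear} with letters in $\cK$ and $\xi_n=0$ satisfies $|\zeta_n|\le C|\zeta_0|$.
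\item For every $\phi\in C^1$ with $D\phi(\T^d)\subset\cU$ and every drift, the global attractor is a $C^1$ graph and attracts bounded sets exponentially.
\item For every $\phi\in C^\infty$ with $D\phi(\T^d)\subset\cU$ and every drift, the global attractor is a graph.
\end{enumerate}
\end{MainTheorem}

Condition (i) assumes no rate of contraction or domination. Both rates follow from the openness of the class, in the spirit of Ma\~n\'e's theorem on persistent manifolds \cite{Man}.

\subsection{Exact conformally symplectic maps}
For $0<\lambda<1$ and a periodic potential $\Phi$, consider
\begin{equation}\label{eq:ECS}
F^\Phi_{\lambda,\alpha}(x,y)=\bigl(x+\alpha+\lambda y+D\Phi(x),\ \lambda y+D\Phi(x)\bigr).
\end{equation}
This is \eqref{eq:map} with $w=\lambda y$, $M=\lambda I$, $\phi=(D\Phi,0)$ and $\omega=\alpha$. Put
\[
\eta_r=(1-\lambda^{1/(r+1)})(1-\lambda^{r/(r+1)}),\qquad\text{so that}\qquad \eta_1=(1-\sqrt\lambda)^2 .
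\]
By \cite[Theorem~2]{KMW}, an invariant exact Lagrangian graph of class $C^r$ exists if $\|D\Phi\|_{C^1}<\eta_r$, with equality allowed for $r=1$. For this family we can decide the question for each potential separately.

\begin{MainTheorem}[Criterion for Lagrangian graphs]\label{thm:ECS}
For $d\ge1$ and $\Phi\in C^2(\T^d)$ the following are equivalent.
\begin{enumerate}
\item $D^2\Phi(x)\ge-(1-\sqrt\lambda)^2I$ for every $x$.
\item For every $\alpha$, the map $F^\Phi_{\lambda,\alpha}$ has a continuous invariant Lagrangian graph.
\item For every $\alpha$, its global attractor is a graph.
\item For every $\alpha$, its global attractor is a $C^1$ exact Lagrangian graph and attracts bounded sets exponentially.
\end{enumerate}
For $1<r<\infty$, let $\mathcal P_r\subset C^{r+1}(\T^d)$ be the set of potentials having a $C^r$ invariant Lagrangian graph for every $\alpha$. Then the interior of $\mathcal P_r$ is exactly
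\[
\{\Phi\in C^{r+1}(\T^d):\ D^2\Phi(x)>-\eta_rI\text{ for every }x\}.
\]
\end{MainTheorem}

In particular, the positive eigenvalues of the Hessian may be arbitrarily large. For $d=1$, condition (i) is a discrete analogue of the overdamping condition for the pendulum \cite{Lev}. We prove its sufficiency by the majorant method behind Worpitzky's theorem on continued fractions; see \cite{Neg} for the noncommutative setting. Necessity rests on an application of Brouwer's theorem in the drift: under (ii), every point of the torus is fixed by the dynamics on one of the graphs. The second variation of the action at that point then gives (i).

Among related results, Zhang and Zhou \cite{ZZ} bound the breakdown threshold at a fixed drift for $d=1$, and show that periodic points on an invariant graph have positive real multipliers. Arnaud, Su and Zavidovique \cite{ASZ} prove that conformally symplectic Tonelli flows on $T^*\T^d$ without conjugate points have a Lipschitz Lagrangian graph as global attractor.

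\subsection{Destruction for every drift}
If condition (i) of Theorem~\ref{thm:ECS} fails, the Lagrangian graph is lost for some drift. It is harder to destroy it for all drifts with one perturbation. Sorrentino and Wang \cite{SW} achieved this with $\|D\Phi\|_{C^1}=O(1-\lambda)$, which leaves the gap with $\eta_1\sim(1-\lambda)^2/4$ discussed in \cite[Section~5.3]{KMW}. We show that the two thresholds coincide. A set of letters has a \emph{focal point} if \eqref{eq:linear} has a solution, with letters in that set, such that $\xi_0\ne0$, $\zeta_0=0$ and $\xi_n=0$ for some $n$.

\begin{MainTheorem}[Total destruction]\label{thm:destruction}
Let $\eps>0$.
\begin{enumerate}
\item If a class $\cU$ has a focal point, there is a trigonometric polynomial $\phi$ with $D\phi(\T^d)\subset\cU$ and $\|\phi\|_{C^0}<\eps$ such that $F^\phi_\omega$ has no continuous invariant graph for any $\omega$. If $\cU\subset\Mat_d\times\{0\}$, one can take $\chi=0$.
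\item For every $d\ge1$ and $\lambda\in(0,1)$ there is a trigonometric polynomial $\Phi$ with
\[
-\bigl((1-\sqrt\lambda)^2+\eps\bigr)I<D^2\Phi<\eps I,\qquad\|D\Phi\|_{C^0}<\eps,
\]
such that $F^\Phi_{\lambda,\alpha}$ has no continuous invariant graph, Lagrangian or not, for any $\alpha$.
\end{enumerate}
\end{MainTheorem}

The perturbation is a random arrangement of small bumps. With high probability it contains, for every drift, a sequence of bumps that would fold an invariant graph.

Three points are not settled here. We do not reduce Theorem~\ref{thm:criterion}(i) to a closed formula in general. We do not know whether $\mathcal P_r$ contains exceptional potentials violating $D^2\Phi\ge-\eta_rI$. Nor do we know whether the word ``Lagrangian'' can be removed from Theorem~\ref{thm:ECS}(ii) when $d\ge2$.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notation} describes the linearized dynamics. Section~\ref{sec:persistence} constructs the graph and proves Theorem~\ref{thm:explicit}(i). Theorem~\ref{thm:destruction} is proved in Section~\ref{sec:destruction}, and is used in Section~\ref{sec:criterion} to obtain Theorems~\ref{thm:criterion} and~\ref{thm:explicit}(ii). Section~\ref{sec:ECS} proves Theorem~\ref{thm:ECS}.

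\section{Notation and the linearized dynamics}\label{sec:notation}

\subsection{Graphs and global attractors}
Norms are Euclidean norms or the associated operator norms. We write $\mm(A)=\min_{|v|=1}|Av|$ and $\|p\|_{C^1}=\max\{\|p\|_{C^0},\|Dp\|_{C^0}\}$. Nonintegral regularity is understood in the H\"older sense. A \emph{graph} is the graph $\Gamma$ of a continuous periodic function $\psi:\R^d\to\R^d$. It is \emph{Lagrangian} if $\psi=c+Du$ with $c$ constant and $u\in C^1(\T^d)$, and \emph{exact} if moreover $c=0$. It is invariant under $F$ if $F(\Gamma)=\Gamma$. In that case $F$ induces on the base a homeomorphism $g$ of $\R^d$ with $g-\mathrm{Id}$ periodic.

Orbits of \eqref{eq:map} satisfy
\[
w_n=M^nw_0+\sum_{k=0}^{n-1}M^k(Mp+\chi)(x_{n-1-k}).
\]
Hence there is a \emph{global attractor}, that is, a compact invariant subset of the cylinder attracting every bounded set. It consists of the points with bounded backward orbit. On the attractor, and on all forward images of the zero section,
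\begin{equation}\label{eq:height}
|w|\le C_M\|\phi\|_{C^0},
\end{equation}
where $C_M$ depends only on $M$. The attractor contains every invariant graph. If it is itself a graph, it is therefore the only invariant one.

\subsection{Words and slopes}
For a letter $K=(P,R)$ put $B=I+M+P$ and $J=M-R$. Let $\mathcal T_K$ be the linear map given by one step of \eqref{eq:linear}; its determinant is $\det J$. For a \emph{word} $K_0\dots K_{n-1}$ define recursively
\begin{equation}\label{eq:riccati}
S_0=0,\qquad A_j=I+P_j+S_j,\qquad N_j=J_jA_j^{-1},\qquad S_{j+1}=M-N_j .
\end{equation}
Thus $A_j=B_j-N_{j-1}$, with $N_{-1}=M$. The word is \emph{regular} if all the $A_j$ are invertible, and $S_n$ is then its \emph{final slope}. We abbreviate
\[
A_{n,k}=A_{n-1}\cdots A_k,\qquad N_{n,k}=N_{n-1}\cdots N_k .
\]
The second equation of \eqref{eq:linear} can be written $\zeta_{j+1}=M\xi_{j+1}-J_j\xi_j$. Hence $f_j=\zeta_j-S_j\xi_j$ satisfies
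\begin{equation}\label{eq:triangular}
\xi_{j+1}=A_j\xi_j+f_j,\qquad f_{j+1}=N_jf_j .
\end{equation}
Consequently a set of letters has no focal point exactly when all its words are regular. A regular word maps the horizontal subspace onto the graph of $S_n$, and
\begin{equation}\label{eq:vertical}
\zeta_n=N_{n,0}\,\zeta_0\qquad\text{whenever }\xi_n=0 .
\end{equation}
If two regular words have $J_j=J'_j$, then
\begin{equation}\label{eq:difference}
S'_{j+1}-S_{j+1}=N_j\,(P'_j-P_j+S'_j-S_j)\,(A'_j)^{-1}.
\end{equation}
This identity also applies when the two words begin at different indices.

\subsection{The section theorem}
We use the following result; see \cite[Section~3]{HPS} and \cite[Theorem~5.18]{Shu}. Let $t>0$ be real. Consider a $C^t$ self-map of a smooth disc bundle over $\T^d$, covering a diffeomorphism $h$ of class $C^{\max\{1,t\}}$. If its Lipschitz constant $\kappa$ on the fibers satisfies $\kappa<1$ and $\kappa\operatorname{Lip}(h^{-1})^t<1$, then its unique invariant section is of class $C^t$.

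\section{Persistence of invariant graphs}\label{sec:persistence}

\subsection{Construction of the graph}

\begin{Lemma}\label{lem:graph}
Let $\cK$ be a convex set of letters without focal points. Suppose that there are $C$, $\theta<1$ and $\eps_n\to0$ such that, for all words in $\cK$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|N_{n,0}\|\le C\theta^n$;
\item the final slope changes by at most $\eps_n$ when all but the last $n$ letters are deleted.
\end{enumerate}
Let $D\phi(\T^d)\subset\cK$ and $\omega\in\R^d$. Then the forward images of the zero section under $F=F_\omega^\phi$ are graphs of functions $\psi_n$ that converge in $C^1$. The graph of the limit $\psi$ is the global attractor, and every orbit satisfies
\[
|w_n-\psi(x_n)|\le C'\theta^n(1+|w_0|).
\]
\end{Lemma}

\begin{proof}
The first component of $x\mapsto F^n(x,0)$ is the identity plus a periodic map, and its derivative $A_{n,0}$ is invertible. It is a proper local diffeomorphism of $\R^d$, hence a diffeomorphism. Thus $\psi_n$ is well defined and $C^1$, and $D\psi_n$ is the final slope of the word read along the orbit.

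Given an orbit $(x_j,w_j)$, compare it with the orbit that starts on the zero section and ends at $(x_n,\psi_n(x_n))$. Their difference solves \eqref{eq:linear} with letters that are averages of $D\phi$, and these belong to $\cK$. By \eqref{eq:vertical},
\[
|w_n-\psi_n(x_n)|\le C\theta^n|w_0| .
\]
Together with \eqref{eq:height}, this gives $\|\psi_m-\psi_n\|_{C^0}\le C'\theta^n$ for $m\ge n$. The uniform limit $\psi$ therefore exists and satisfies the stated estimate. Its graph is invariant because $F$ is a homeomorphism, so it is the global attractor.

Let $\Sigma_n(z)$ be the final slope of the word read along $F^{-n}z,\dots,F^{-1}z$. This is a continuous function on the cylinder. By (b),
\[
\|D\psi_m(x)-\Sigma_n(x,\psi_m(x))\|\le\eps_n\qquad(m\ge n).
\]
For fixed $n$, the second term converges uniformly as $m\to\infty$. Hence $D\psi_m$ is uniformly Cauchy.
\end{proof}

\begin{Lemma}\label{lem:regularity}
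In the setting of Lemma~\ref{lem:graph}, suppose that all words in $\cK$ satisfy
\begin{equation}\label{eq:rates}
\|N_{n,k}\|\le C\rho_-^{\,n-k},\qquad\|A_{n,k}^{-1}\|\le C\rho_+^{\,k-n},
\end{equation}
where $C\ge1$, $\rho_+\le1$ and $\rho_-<\rho_+^r$, with $r>1$. If $\phi\in C^r$, then $\psi\in C^r$.
\end{Lemma}

\begin{proof}
Since $\psi_m\to\psi$ in $C^1$, the bounds \eqref{eq:rates} hold along the orbits of $g$, with $A=Dg$ and $N=M-D\psi\circ g$. The section $D\psi$ is invariant under
\[
\mathcal G(x,S)=\bigl(g(x),\ M-(M-D\chi(x))(I+Dp(x)+S)^{-1}\bigr).
\]
By \eqref{eq:difference}, the fiber derivative of $\mathcal G^n$ along this section is $E\mapsto N_{n,0}EA_{n,0}^{-1}$. Fix $n$ so that $\kappa=2C^2(\rho_-/\rho_+)^n$ satisfies $\kappa(C\rho_+^{-n})^{r-1}<1/2$. Near the section, $\mathcal G^n$ is $\kappa$-Lipschitz on the fibers. For small $\delta$ it therefore preserves the tube of radius $\delta$ around a smooth section that is $\delta/4$-close to $D\psi$.

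If $\psi\in C^j$ for an integer $1\le j<r$, then $\mathcal G^n$ is of class $C^t$ with $t=\min\{j,r-1\}$. The section theorem gives $\psi\in C^{t+1}$, and we conclude by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}(i)}
Fix $n$ and $\rho\in(\varrho(M),1)$. On square-summable sequences $v=(v_j)_{j\le n-1}$ in $\mathbb C^d$ define
\[
(\mathcal Lv)_j=\rho v_{j+1}-(I+M)v_j+\rho^{-1}Mv_{j-1},\qquad v_n:=0 .
\]

\medskip\noindent\textit{Step 1: A lower bound for $\mathcal L$.}
We claim that
\begin{equation}\label{eq:L}
\|\mathcal Lv\|\ge\rho^{-1}\gamma(\rho)\|v\| .
\end{equation}
Let $(Uv)_j=v_{j+1}$, so that $(U^*v)_j=v_{j-1}$ and $U^*U=I$. Then
\[
-\mathcal L=(I-\rho^{-1}MU^*)(I-\rho U).
\]
The inverse of the second factor has norm at most $(1-\rho)^{-1}$. The inverse of the first is convolution with $(\rho^{-k}M^k)_{k\ge0}$. By Plancherel's theorem its norm is at most $\rho\max_{|z|=\rho}\|(zI-M)^{-1}\|$. This proves \eqref{eq:L} when $M$ is not normal.

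If $M$ is normal, a unitary diagonalization reduces the claim to a scalar $M=\mu$. Put
\begin{equation}\label{eq:symbol}
\ell_\mu(z)=z-(1+\mu)+\frac\mu z=\frac{(z-1)(z-\mu)}z .
\end{equation}
The image of $|z|=\rho$ is an ellipse, possibly degenerate. It avoids the origin and has winding number zero around it, since $|\mu|<\rho<1$. So the origin lies outside its convex hull, at distance $\min_{|z|=\rho}|\ell_\mu|$. Extending $v$ by zero and using Plancherel's theorem, we see that $\langle\mathcal Lv,v\rangle/\|v\|^2$ lies in this convex hull. This proves \eqref{eq:L}.

\medskip\noindent\textit{Step 2: Estimates for words.}
Take a word of length $n$ in $\cK=\{\|P\|\le b,\ \|R\|\le a\}$, and assume \eqref{eq:freq}. Consider a solution of \eqref{eq:linear} that starts with $\zeta_0=0$, except that a vector $f$ is added to $\zeta_k$ at one time $k\in[0,n-1]$. Set $\xi_j=\xi_0$ and $K_j=0$ for $j<0$. Then
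\[
\xi_{j+1}-(I+M)\xi_j+M\xi_{j-1}=P_j\xi_j+R_{j-1}\xi_{j-1}+\delta_{jk}f\qquad(j\le n-1).
\]
The sequence $v_j=\rho^{-j}\xi_j$, $j\le n-1$, is square summable, and
\[
\|\mathcal Lv\|\le(b+a/\rho)\|v\|+\rho^{-k}|f|+\rho^{1-n}|\xi_n| .
\]
By \eqref{eq:freq} and \eqref{eq:L},
\[
|\xi_j|\le C\bigl(\rho^{j-k}|f|+\rho^{j-n}|\xi_n|\bigr)\qquad(j\le n-1),
\]
with $C$ independent of the word. Taking $f=0$ shows that $\cK$ has no focal point and that $\|A_{n,k}^{-1}\|\le C\rho^{k-n}$. For arbitrary $f$ we can now choose $\xi_0$ so that $\xi_n=0$. Then $N_{n,k}f=\zeta_n=-J_{n-1}\xi_{n-1}$, which gives $\|N_{n,k}\|\le C'\rho^{n-k}$.

\medskip\noindent\textit{Step 3: Conclusion.}
Condition \eqref{eq:freq} is open in $\rho$, so it holds at two radii $\rho_-<\rho_+$. Step~2 gives \eqref{eq:rates} for any such pair. This implies hypothesis (a) of Lemma~\ref{lem:graph} and a uniform bound on the slopes. Iterating \eqref{eq:difference} gives (b) with $\eps_n=C(\rho_-/\rho_+)^n$. Lemmas~\ref{lem:graph} and~\ref{lem:regularity} complete the proof.\qed

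\section{Destruction for every drift}\label{sec:destruction}

\subsection{Tiles}\label{sec:tiles}
Let $\cU$ be a class and $K\in\cU$. A \emph{tile} for $K$ is a smooth map $\R^d\to\R^{2d}$, supported in $|x|<1/2$ and equal to $Kx$ near the origin, whose derivative takes values in $\cU$. To construct one, choose a smooth function $\varsigma$ with values in $[0,1]$, equal to $1$ near $0$ and to $0$ on $[1/4,\infty)$, such that $|t\varsigma'(t)|+|t^2\varsigma''(t)|$ is uniformly small. A slowly varying function of $\log t$ has these properties. The derivative of $\varsigma(|x|)Kx$ is then close to the segment $[0,K]\subset\cU$, so this map is a tile.

If $K=(P,0)$ with $P$ symmetric, we can use instead the gradient of $\frac12\varsigma(|x|)\langle Px,x\rangle$ as first component, and zero as second component.

For a word of length $n$, let $X$ be the linear map $\xi_0\mapsto\xi_n$ on the solutions of \eqref{eq:linear} with $\zeta_0=0$.

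\begin{Proposition}\label{prop:destruction}
Suppose that a word $K_0\dots K_{n-1}$ in a class $\cU$ has $\det X<0$. Then the conclusion of Theorem~\ref{thm:destruction}\textup{(i)} holds. If $M=\lambda I$ and $K_j=(P_j,0)$ with all $P_j$ symmetric, one can take $\phi=(D\Phi,0)$ with $\Phi$ a trigonometric polynomial.
\end{Proposition}

\subsection{Proof of Proposition~\ref{prop:destruction}}
The dilation $(x,w)\mapsto(x,w)/L$ replaces $\omega$ by $\omega/L$ and $\phi$ by $L^{-1}\phi(L\,\cdot)$. It does not change the range of $D\phi$. It therefore suffices to construct, for all large integers $L$, an $L\Z^d$-periodic example whose $C^0$ norm is bounded independently of $L$. All constants below, including those implied by $O(\cdot)$, are independent of $L$ and of the drift.

\medskip\noindent\textit{Step 1: Choice of constants.}
Fix tiles $\vartheta_j$ for the letters $K_j$, equal to $K_jx$ on $|x|\le2r_0$, where $r_0<1/4$. A \emph{mosaic} is an $L\Z^d$-periodic sum $\vartheta=(\vartheta^{(1)},\vartheta^{(2)})$ of translates of these tiles, with centers at mutual distance at least $1$. The derivatives of all mosaics lie in one compact subset of $\cU$. Let $C_0$ bound $|\vartheta^{(1)}|$ and $|M\vartheta^{(1)}+\vartheta^{(2)}|$ for all mosaics.

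Choose $r_1\in(0,r_0)$ so that the solutions of \eqref{eq:linear} with $|\xi_0|\le r_1$ and $\zeta_0=0$ satisfy $|\xi_j|\le r_0/2$ for $0\le j\le n$. By induction on $j$, every sufficiently small $\eps_0>0$ has the following property.
\begin{enumerate}[label=$(\ast)$]
\item Suppose that $|\xi_0|\le r_1$, $|\zeta_0|\le\eps_0$, and that $|(\xi_{j+1},\zeta_{j+1})-\mathcal T_{K_j}(\xi_j,\zeta_j)|\le\eps_0$ whenever $0\le j<n$ and $|\xi_j|\le r_0$. Then $|\xi_n-X\xi_0|<\mm(X)r_1$.
\end{enumerate}
Fix such an $\eps_0$. Choose a lattice $G=k^{-1}\Z^d$, $k\in\mathbb N$, so fine that the displacement $v$ between any point and a nearest point of $G$ satisfies
\[
|v|\le r_0,\qquad|(P_jv,\,MP_jv+R_jv)|\le\eps_0/2\quad\text{for all }j.
\]
Finally, choose an integer $T$ with $C_0\sum_{k\ge T}\|M^k\|\le\eps_0/2$, and set
\[
C_1=1+C_0\sum_{k\ge0}\|M^k\|,\qquad\Delta=5+T(C_0+C_1+1),\qquad Q=(T+n)!\,.
\]

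For resonant drifts, an orbit may return to the same place too soon to meet the tiles in the required order. To prevent this we add the slowly varying term $\phi^0=(p^0,0)$, where
\[
p^0(x)=(6\Delta+2)\cos\bigl(2\pi Q\langle x,e_1\rangle/L\bigr)\,(I-M)e_1 .
\]
It is bounded independently of $L$, and its derivative is $O(1/L)$. For $z,\omega\in\R^d$ and $j\in\Z$ define
\[
u_j=p^0(z+j\omega),\qquad v_j=\sum_{k\ge0}M^ku_{j-k},\qquad z_0=z,\qquad z_{j+1}=z_j+\omega+v_j .
\]
There is a constant $C_2$ with $|v_j|\le C_2$. We say that a mosaic \emph{contains the trap} $(z,\omega)$ if it vanishes on the closed balls of radius $\Delta$ about $z_{-T},\dots,z_{-1}$ and, for each $0\le j<n$, it has the tile $\vartheta_j$ centered at a point of $G$ nearest to $z_j$.

\medskip\noindent\textit{Step 2: A trap excludes invariant graphs.}
Let $L$ be large and let $\vartheta$ contain the trap $(z,\omega)$. Let $\phi$ be $L\Z^d$-periodic with derivative in $\cU$, and assume
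\begin{equation}\label{eq:robust}
\|\phi-\phi^0-\vartheta\|_{C^0}\le1/L,\qquad|\omega'-\omega|\le d/L .
\end{equation}
We claim that $F^\phi_{\omega'}$ has no invariant graph.

Otherwise, take an orbit $(x_j,w_j)_{j\in\Z}$ on the graph with $|x_0-z|\le r_1$. By \eqref{eq:height}, $x_j-z-j\omega=O(1+|j|)$. Hence $p^0(x_j)-u_j=O((1+|j|)/L)$. The differences $\xi_j=x_j-z_j$ and $\zeta_j=w_j-Mv_{j-1}$ thus satisfy
\begin{align*}
\xi_{j+1}&=\xi_j+\zeta_j+\vartheta^{(1)}(x_j)+O\bigl((1+|j|)/L\bigr),\\
\zeta_{j+1}&=M\zeta_j+(M\vartheta^{(1)}+\vartheta^{(2)})(x_j)+O\bigl((1+|j|)/L\bigr).
\end{align*}
The sequence $\zeta_j$ is bounded, so summing the second equation gives
\begin{equation}\label{eq:zeta}
\zeta_j=\sum_{k\ge0}M^k(M\vartheta^{(1)}+\vartheta^{(2)})(x_{j-1-k})+O(1/L)\qquad(-T\le j\le0).
\end{equation}
In this range $|\zeta_j|\le C_1$, and the first equation gives $|\xi_j|\le\Delta$. Therefore $\vartheta(x_j)=0$ for $-T\le j<0$. Using \eqref{eq:zeta} again, we obtain $|\zeta_0|\le\eps_0$.

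If $0\le j<n$ and $|\xi_j|\le r_0$, then $x_j$ lies in the region where the tile $\vartheta_j$ is affine. By the choice of $G$, property $(\ast)$ applies. Thus the base map satisfies
\[
|g^n(x)-z_n-X(x-z)|<\mm(X)r_1\qquad\text{for }|x-z|\le r_1 .
\]
The Brouwer degree of $g^n$ on this ball at $z_n$ is consequently $\operatorname{sign}\det X=-1$. But $g^n$ is a homeomorphism at bounded distance from the identity, so it preserves orientation. This contradiction proves the claim.

\medskip\noindent\textit{Step 3: Every drift has many disjoint positions for a trap.}
Call $z$ \emph{good} if $z_{-T},\dots,z_{n-1}$ are at mutual distance at least $3\Delta$ in $\R^d/L\Z^d$. We show that, for large $L$ and every $\omega$, the good points fill at least one third of this torus.

Write $\langle\omega,e_1\rangle\equiv\sigma\pmod{L/Q}$ with $|\sigma|\le L/(2Q)$. For $1\le m\le T+n$ we have $(L/m)\Z\subset(L/Q)\Z$, so
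\[
\dist(m\langle\omega,e_1\rangle,L\Z)\ge m|\sigma| .
\]
If $|\sigma|\ge C_2+3\Delta$, it follows that every $z$ is good.

If $|\sigma|<C_2+3\Delta$, then $u_j=u_0+O(|j|/L)$. Hence
\[
v_j=(6\Delta+2)\cos\bigl(2\pi Q\langle z,e_1\rangle/L\bigr)e_1+O(1/L)\qquad(-T\le j<n).
\]
On one third of the torus the cosine has modulus at least $1/2$ and the sign of $\sigma$, taken positive if $\sigma=0$. For such $z$, the first coordinates of the steps $z_{j+1}-z_j$ are congruent modulo $L/Q$ to numbers of one sign, with moduli in $[3\Delta,\,2C_2+3\Delta]$. For large $L$, any nonempty sum of at most $T+n$ such numbers is at distance at least $3\Delta$ from $(L/Q)\Z$. So these $z$ are good.

Now $|z_j-z-j\omega|\le(T+n)C_2$ for $-T\le j<n$. Given $z$, the points $z'$ for which some $z'_i$ is within $3\Delta$ of some $z_j$ therefore lie in $(T+n)^2$ balls of bounded radius. Choosing good points successively, we find at least $c_1L^d$ of them, with $c_1>0$ constant, such that all the associated points $z_j$ are $3\Delta$-separated.

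\medskip\noindent\textit{Step 4: A random mosaic.}
Give the points of $G/L\Z^d$ independent labels, uniformly distributed in $\{\varnothing,0,\dots,n-1\}$. Place the tile $\vartheta_j$ at a point labeled $j$ if all other lattice points within distance $1$ are labeled $\varnothing$. This defines a mosaic.

Fix $\omega$ and one of the points $z$ selected in Step~3. For $0\le j<n$ choose a lattice point nearest to $z_j$. Consider the event that these points carry the respective labels $j$, while all other lattice points within distance $\Delta+2$ of $z_{-T},\dots,z_{n-1}$ are labeled $\varnothing$. On this event the mosaic contains the trap $(z,\omega)$. The event prescribes a bounded number of labels, so its probability is at least a constant $c_2>0$. For different selected points $z$, the events involve disjoint sets of labels and are independent.

The set $L^{-1}\Z^d/L\Z^d$ contains $L^{2d}$ drifts. The probability that one of them has no trap is at most
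\[
L^{2d}(1-c_2)^{c_1L^d},
\]
which tends to zero. For large $L$ we can thus fix a mosaic $\vartheta$ containing a trap for every $\omega\in L^{-1}\Z^d$.

Since $D\phi^0=O(1/L)$, the derivative of $\phi^0+\vartheta$ takes values in $\cU$. Let $\phi$ be a partial sum of its Fourier series, of order so high that $D\phi$ takes values in $\cU$ and the first inequality in \eqref{eq:robust} holds. By Step~2, $F^\phi_{\omega'}$ has no invariant graph for any $\omega'$.

If all $R_j$ vanish, the construction gives $\chi=0$. In the symmetric case with $M=\lambda I$, we use the gradient tiles. Both $p^0$ and $\vartheta^{(1)}$ are then gradients of periodic functions, and so are the partial sums.\qed

\begin{proof}[Proof of Theorem~\ref{thm:destruction}]
(i) Take a shortest word that is not regular. Then $X=A_{n-1}\cdots A_0$ and only $A_{n-1}$ is singular. A small change of $P_{n-1}$ gives $\det A_{n-1}$ either sign, so Proposition~\ref{prop:destruction} applies.

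(ii) Let $\cU$ consist of the letters $(P,0)$ with $-(\eta_1+\eps)I<\frac12(P+P^T)<\eps I$. Take $P=-k\,e_1e_1^T$, with $k$ slightly larger than $\eta_1$. For the word made of $n$ copies of $(P,0)$ we have $X=\operatorname{diag}(a_n,1,\dots,1)$, where
\[
a_{-1}=a_0=1,\qquad a_{j+1}=(1+\lambda-k)a_j-\lambda a_{j-1}.
\]
Since $0<1+\lambda-k<2\sqrt\lambda$, the characteristic roots are not real, and some $a_n$ is negative. The symmetric case of Proposition~\ref{prop:destruction} gives $\Phi$.
\end{proof}

\section{The criterion for persistence}\label{sec:criterion}

\subsection{Domination from the absence of focal points}

\begin{Lemma}\label{lem:domination}
Let $\cU$ be a class without focal points, and let $\cK\subset\cU$ be compact. There are $C$ and $\theta<1$ such that, for all words in $\cK$, the matrices $A_j^{\pm1}$ and $N_j^{\pm1}$ have norm at most $C$, and
\begin{equation}\label{eq:domination}
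\|N_{n,k}\|\,\|A_{n,k}^{-1}\|\le C\theta^{n-k}.
\end{equation}
Hypothesis \textup{(b)} of Lemma~\ref{lem:graph} holds. If the products $N_{n,0}$ are bounded on the words of each compact subset of $\cU$, then \textup{(a)} holds as well.
\end{Lemma}

\begin{proof}
We may assume that $\cK$ is convex and contains $0$. Choose $\eps>0$ such that
\[
\cK_\eps=\{(P+E,R):(P,R)\in\cK,\ \|E\|\le\eps\}\subset\cU .
\]

\medskip\noindent\textit{Step 1: Uniform bounds.}
Replacing $P_j$ by $P_j+E$ replaces $A_j$ by $A_j+E$. This matrix is invertible for all $\|E\|\le\eps$, so $\mm(A_j)>\eps$. This bounds $A_j^{-1}$, then $N_j$, then $A_j=B_j-N_{j-1}$, and finally $N_j^{-1}=A_jJ_j^{-1}$. The same argument applies to every compact subset of $\cU$, in particular to $\cK_\eps$.

\medskip\noindent\textit{Step 2: A perturbation of rank one.}
Replace $P_k$ by $P_k+t\,uv^T$, where $|u|=|v|=1$ and $|t|\le\eps$, and mark the new quantities with a prime. The effect on \eqref{eq:linear} is a forcing term proportional to $t\,v^T\xi_k$. Hence $A'_{n,k}=A_{n,k}+t\,yv^T$ for a vector $y$ independent of $t$. With $c=v^TA_{n,k}^{-1}y$ we have
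\[
\det A'_{n,k}=(1+tc)\det A_{n,k},\qquad v^T(A'_{n,k})^{-1}=\frac{v^TA_{n,k}^{-1}}{1+tc}.
\]
The determinant does not vanish for $|t|\le\eps$, so $0<1+tc<2$. By \eqref{eq:difference},
\[
S'_n-S_n=\frac t{1+tc}\,(N_{n,k}u)\,(v^TA_{n,k}^{-1}).
\]
The left side is bounded by Step~1. Taking $t=\eps$ and maximizing over $u$ and $v$, we conclude that $\|N_{n,k}\|\|A_{n,k}^{-1}\|$ is bounded. Again this holds on every compact subset of $\cU$.

\medskip\noindent\textit{Step 3: Exponential rates.}
Given a word in $\cK$, keep the $J_j$ and replace the $B_j$ by
\[
\widetilde B_0=\theta A_0+M,\qquad\widetilde B_j=\theta A_j+\theta^{-1}N_{j-1}\quad(j\ge1).
\]
By Step~1 there is $\theta<1$, independent of the word, for which the new word lies in $\cK_\eps$. It has $\widetilde A_j=\theta A_j$ and $\widetilde N_j=\theta^{-1}N_j$. Step~2, applied to $\cK_\eps$, now gives \eqref{eq:domination}. Similarly, a bound on $\widetilde N_{n,0}$ gives (a).

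To prove (b), put the letter $tK$, with $K\in\cK$ and $0\le t\le1$, in front of a word of length $m$. For $t=0$ this does not change the final slope. The slope after the first letter has bounded derivative in $t$. By \eqref{eq:difference} and \eqref{eq:domination}, the final slope has derivative $O(\theta^m)$. Integrating in $t$ and summing over $m\ge n$ gives (b) with $\eps_n=O(\theta^n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
The maps $\mathcal T_K$ are invertible. In view of \eqref{eq:vertical}, condition (i) therefore says that $\cU$ has no focal point and that $N_{n,0}$ is bounded on the words of each compact subset. Lemmas~\ref{lem:domination} and~\ref{lem:graph}, applied to the convex hull of $D\phi(\T^d)$, show that (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii). By Theorem~\ref{thm:destruction}, $\cU$ has no focal point. Suppose that $N_{n,0}$ is unbounded on the words of some compact subset. We shall construct a periodic orbit with more than $d$ expanding directions.

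Call a word \emph{closed} if its final slope is zero. A word of zero letters is closed. By (b), appending a fixed number of zero letters to any of our words makes its final slope $S$ as small as we wish. Appending then the letter $(-S,0)\in\cU$ produces a closed word. Since the $N_j^{-1}$ are bounded, the full products $\mathbf N=N_{n,0}$ of these closed words are still unbounded.

For $H$ in a small fixed ball about $I$, append the two letters $(H^{-1}-I,0)$ and $(MH-M,0)$. The word remains closed, and $\mathbf N$ becomes $M^2H\mathbf N$. The linear functionals $H\mapsto\operatorname{tr}(M^2H\mathbf N)$ have unbounded norms, so we can make this trace exceed $d$ in modulus. We obtain a closed word $K_0\dots K_{n-1}$ with $\varrho(N_{n,0})>1$. Applying \eqref{eq:domination} to its repetitions gives
\[
\varrho(N_{n,0})\,\varrho(A_{n,0}^{-1})<1 .
\]
Thus all eigenvalues of $A_{n,0}$ have modulus greater than one. By \eqref{eq:triangular}, the product $\mathcal T_{K_{n-1}}\cdots\mathcal T_{K_0}$ is block triangular with diagonal blocks $A_{n,0}$ and $N_{n,0}$. It has at least $d+1$ expanding eigenvalues.

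Take $\omega=e_1/n$. Let $\phi$ be the periodic sum of tiles for the $K_j$, rescaled by $\vartheta\mapsto n^{-1}\vartheta(n\,\cdot)$ and centered at the points $j\omega$. Then $D\phi(\T^d)\subset\cU$, and $(j\omega,0)$ is a periodic orbit with the above product as derivative. Its unstable manifold has dimension at least $d+1$ and lies in the global attractor. By invariance of domain, the attractor is not a graph over $\T^d$. This contradicts (iii).\qed

\subsection{Proof of Theorem~\ref{thm:explicit}(ii)}
By Theorem~\ref{thm:destruction}(i), it suffices to show that the class $\{(P,0):\|P\|<b'\}$ has a focal point. Suppose that it has none.

Split $\R^d$ orthogonally into lines and planes on which $M$ acts as multiplication by $\mu_i\in\mathbb F_i$, where $\mathbb F_i$ is $\R$ or $\mathbb C$, respectively. For $\pi\in\mathbb F_i$ with $|\pi|<b'$, the equation $\ell_{\mu_i}(z)=\pi$, with $\ell_\mu$ as in \eqref{eq:symbol}, has two roots with product $\mu_i$. Let $t_i(\pi)$ be the larger of their moduli.

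Let $P$ act on the $i$th block by such a number $\pi_i$, and consider the word made of $n$ copies of $(P,0)$. On this block, $A_{n,0}$ is a scalar $a_{i,n}=O(n\,t_i(\pi_i)^n)$, and $N_{n,0}=\mu_i^n/a_{i,n}$. Hence \eqref{eq:domination} gives
\[
|\mu_i|<t_i(\pi_i)\,t_j(\pi_j)\qquad\text{for all }i,j .
\]
For $i=j$ this says that $t_i>\sqrt{|\mu_i|}$ everywhere, so the two roots always have distinct moduli. For $i\ne j$, the numbers $\pi_i$ and $\pi_j$ are independent. Setting $\rho=\min_j\inf t_j$, we deduce from the two cases that
\begin{equation}\label{eq:gap}
|\mu_i|/t_i(\pi)\le\rho\le t_i(\pi)\qquad\text{for all $i$ and all admissible $\pi$}.
\end{equation}
For $\pi=0$ the roots are $1$ and $\mu_i$, and a suitable small $\pi$ gives $t_i(\pi)<1$. Therefore $\varrho(M)<\rho<1$.

Since $b'>\gamma(\rho)/\rho$, there are $i$ and $z$ with $|z|=\rho$ and $|\ell_{\mu_i}(z)|<b'$. If $\mathbb F_i=\R$, we may take $z=\pm\rho$. Indeed, the convex hull of the ellipse $\ell_{\mu_i}(\{|z|=\rho\})$ is then symmetric about the real axis and does not contain the origin. Its point nearest to the origin is thus one of its real extremities $\ell_{\mu_i}(\pm\rho)$.

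For real $c$ near $1$, the number $cz$ is a root for the admissible value $\pi=\ell_{\mu_i}(cz)$. If $z$ is the larger root, take $c<1$. If it is the smaller root, take $c>1$. Either choice contradicts \eqref{eq:gap}.\qed

\section{Exact conformally symplectic twist maps}\label{sec:ECS}

This section proves Theorem~\ref{thm:ECS}. Let $k(\Phi)$ be the least $k$ such that $D^2\Phi\ge-kI$ everywhere. By periodicity, $k(\Phi)\ge0$.

\subsection{Sufficiency of the one-sided bound}\label{sec:suff}
Assume $k=k(\Phi)\le\eta_1$, and put $\tau=1+\lambda-k$. The roots of $s^2-\tau s+\lambda$ satisfy
\[
\lambda\le s_-\le\sqrt\lambda\le s_+\le1 .
\]
Let $\cK$ be the convex set of letters $(P,0)$ with $P$ symmetric and $P\ge-kI$. For these letters $\mm(B)\ge\tau$ and $J=\lambda I$. The sequence
\[
\nu_{-1}=\lambda,\qquad\nu_j=\frac\lambda{\tau-\nu_{j-1}}
\]
is nondecreasing and converges to $s_-$. Induction in \eqref{eq:riccati} shows that every word in $\cK$ is regular, with
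\begin{equation}\label{eq:majorant}
\mm(A_j)\ge\tau-\nu_{j-1}\ge s_+,\qquad\|N_j\|\le\nu_j\le s_- .
\end{equation}
This gives hypothesis (a) of Lemma~\ref{lem:graph} and $\|S_j\|\le2$. Apply \eqref{eq:difference}, with the primed word obtained by keeping only the last $n$ letters. We obtain the bound in (b) with
\[
\eps_n=2\prod_{j=0}^{n-1}\frac{s_-}{\tau-\nu_{j-1}} .
\]
If $s_-<s_+$, this tends to zero geometrically. If $s_-=s_+=\sqrt\lambda$, the identity
\[
s_--\nu_j=\frac{s_-}{\tau-\nu_{j-1}}\,(s_--\nu_{j-1})
\]
gives $\eps_n=2(s_--\nu_{n-1})/(s_--\lambda)$, which also tends to zero.

By Lemma~\ref{lem:graph}, the global attractor is a $C^1$ graph and is the limit of the images of the zero section. These images are exact Lagrangian, because $F=F^\Phi_{\lambda,\alpha}$ satisfies
\[
F^*(y\cdot dx)-\lambda\,y\cdot dx=d\bigl(\Phi+\tfrac12|\lambda y+D\Phi|^2\bigr).
\]
Exactness passes to uniform limits. Thus (i) implies (iv), and trivially (iv) implies (iii).

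Passing to the limit in \eqref{eq:majorant} also gives
\begin{equation}\label{eq:conorm}
\mm(Dg)\ge s_+\ge\sqrt\lambda .
\end{equation}
For $r>1$, the inequality $k<\eta_r$ is equivalent to $s_+>\lambda^{1/(r+1)}$, that is, to $s_-<s_+^r$. By Lemma~\ref{lem:regularity}, every $\Phi\in C^{r+1}$ with $k(\Phi)<\eta_r$ belongs to $\mathcal P_r$.

\subsection{An attracting graph is Lagrangian}
We show that (iii) implies (ii), using the discounted Lax--Oleinik equation as in \cite{MS,ZZ}. By the contraction principle, there is a continuous periodic $u$ with
\[
u(X)=\min_{x\in\R^d}\bigl\{\lambda u(x)+\Phi(x)+\tfrac12|X-x-\alpha|^2\bigr\}.
\]
Given $x_0$, choose successively a minimizer $x_{j-1}$ for $X=x_j$, $j\le0$. The vectors $y_j=x_j-x_{j-1}-\alpha$ are bounded. Near $x_j$, the function $u$ is touched from above by a quadratic function with gradient $y_j$ at $x_j$. For $j<0$, the minimality of $x_j$ therefore gives $y_{j+1}=\lambda y_j+D\Phi(x_j)$. So $(x_j,y_j)_{j\le0}$ is a bounded backward orbit, and $(x_0,y_0)$ belongs to the global attractor.

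If the attractor is the graph of $\psi$, then $y_0=\psi(x_0)$, and the minimizer $x_{-1}$ is unique. Hence $u$ is differentiable at $x_0$, with $Du(x_0)=\psi(x_0)$. The graph is thus Lagrangian.

\subsection{Necessity of the one-sided bound}\label{sec:nec}
Assume (ii).

\medskip\noindent\textit{Step 1: Convexity and continuity in the drift.}
Let $y=\psi(x)$ be an invariant Lagrangian graph for the drift $\alpha$. Its base map satisfies
\[
g(x)=x+\alpha+\lambda\psi(x)+D\Phi(x),\qquad g^{-1}(x)=x-\alpha-\psi(x).
\]
These relations give the dissipative form of Herman's formula \cite{SW}:
\begin{equation}\label{eq:herman}
g+\lambda g^{-1}=DW,\qquad W(x)=\tfrac{1+\lambda}2|x|^2+(1-\lambda)\langle\alpha,x\rangle+\Phi(x).
\end{equation}
Since the graph is Lagrangian, $g=DV$, where $V(x)-\frac12|x|^2-\langle c,x\rangle$ is periodic for some $c$. For each $X$, the coercive function $V(x)-\langle X,x\rangle$ has exactly one critical point, which must be its minimum. Hence $V$ is convex, and its Legendre transform $V^*$ has gradient $g^{-1}$. After adding a constant to $V$, equation \eqref{eq:herman} becomes
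\begin{equation}\label{eq:legendre}
V+\lambda V^*=W .
\end{equation}
Comparing linear terms at infinity gives $c=\alpha$. The Legendre transform does not increase uniform distances. Two solutions of this form therefore satisfy $\|V_1-V_2\|_\infty\le\lambda\|V_1-V_2\|_\infty<\infty$, and the invariant Lagrangian graph is unique. We denote it by $\psi_\alpha$.

By \eqref{eq:legendre}, the function $\lambda V^*=W-V$ is both convex and semiconcave, with constant $\|D^2W\|_{C^0}$. Thus the $\psi_\alpha$ are uniformly Lipschitz. They are bounded by $R_*=\|D\Phi\|_{C^0}/(1-\lambda)$. A uniform limit of invariant Lagrangian graphs is invariant and Lagrangian for the limiting drift. The Arzel\`a--Ascoli theorem and uniqueness now show that $\alpha\mapsto\psi_\alpha$ is continuous in the uniform norm.

\medskip\noindent\textit{Step 2: Every point is fixed for some drift.}
Fix $x_0$. The map $\alpha\mapsto-\psi_\alpha(x_0)$ is continuous and sends the closed ball of radius $R_*$ into itself. By Brouwer's theorem it has a fixed point $\alpha$. For this drift $g^{-1}(x_0)=x_0$, and \eqref{eq:herman} determines $\alpha$. We have proved that
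\begin{equation}\label{eq:fixed}
g(x_0)=x_0\qquad\text{for}\qquad\alpha=-\frac{D\Phi(x_0)}{1-\lambda}.
\end{equation}

\medskip\noindent\textit{Step 3: The second variation.}
Translate so that $x_0=0$, and take the drift in \eqref{eq:fixed}. Then $DV(0)=0$, $V^*(0)=-V(0)$ and $DW(0)=0$. The functions $\bar V=V-V(0)$ and $\bar V^*=V^*-V^*(0)$ satisfy
\[
\bar V(\xi)+\bar V^*(\xi')\ge\langle\xi,\xi'\rangle,\qquad
(\bar V+\lambda\bar V^*)(\xi)=\tfrac12\langle B\xi,\xi\rangle+o(|\xi|^2),
\]
where $B=(1+\lambda)I+D^2\Phi(0)$. For a unit vector $e$, put $\xi_j=t\lambda^{j/2}e$ for $1\le j\le n$, and $\xi_0=\xi_{n+1}=0$. Apply the inequality to $(\xi_j,\xi_{j+1})$, multiply by $\lambda^{-j}$, and sum over $0\le j\le n$. This gives
\[
(n-1)\sqrt\lambda\,t^2\le\sum_{j=1}^n\lambda^{-j}(\bar V+\lambda\bar V^*)(\xi_j)=\frac n2\langle Be,e\rangle t^2+o(t^2).
\]
Letting $t\to0$ and then $n\to\infty$, we get $B\ge2\sqrt\lambda\,I$. This is condition (i) at the arbitrary point $x_0$. The four conditions of Theorem~\ref{thm:ECS} are therefore equivalent.

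\subsection{The exact range of higher regularity}
By Section~\ref{sec:suff}, the open set $\{k(\Phi)<\eta_r\}$ is contained in $\mathcal P_r$. Suppose that an interior point $\Phi$ of $\mathcal P_r$ has $k(\Phi)\ge\eta_r$. Multiplying $\Phi$ by a constant slightly larger than one, we may assume $k(\Phi)>\eta_r$. Section~\ref{sec:nec} gives $k(\Phi)\le\eta_1$, so the root $s=s_+$ is defined, and
\[
\lambda=s^\beta\qquad\text{with}\qquad2\le\beta<r+1 .
\]
By varying the constant we may also assume that $\beta$ is not an integer.

Translate so that $-k(\Phi)$ is an eigenvalue of $D^2\Phi(0)$. Choose $\Psi\in C^\infty(\T^d)$, vanishing to infinite order at $0$, positive elsewhere, and so small that $\widetilde\Phi=\Phi+\Psi\in\mathcal P_r$. Use the drift \eqref{eq:fixed}, with $x_0=0$, for both potentials. The base maps $g$ and $\tilde g$ then fix $0$. Let $V$ and $\widetilde V$ be the corresponding solutions of \eqref{eq:legendre}. Their difference $\delta=\widetilde V-V$ is periodic and of class $C^{r+1}$.

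The definition of the Legendre transform gives
\[
\delta\circ\tilde g^{-1}\le V^*-\widetilde V^*\le\delta\circ g^{-1}.
\]
Since $\delta=\Psi+\lambda(V^*-\widetilde V^*)$, iteration yields
\begin{equation}\label{eq:sandwich}
\sum_{n\ge0}\lambda^n\,\Psi\circ\tilde g^{-n}\le\delta\le\sum_{n\ge0}\lambda^n\,\Psi\circ g^{-n}.
\end{equation}
Fix $\beta'\in(\lfloor\beta\rfloor,\beta)$. We have $\Psi(x)\le C|x|^{\beta'}$ on $\R^d$, and $|g^{-n}(x)|\le s^{-n}|x|$ by \eqref{eq:conorm}. As $\lambda s^{-\beta'}<1$, it follows that $0\le\delta(x)\le C|x|^{\beta'}$. The Taylor polynomial of $\delta$ of degree $\lfloor\beta\rfloor$ at $0$ therefore vanishes. Since $\delta\in C^{r+1}$, this improves the bound to
\begin{equation}\label{eq:flat}
\delta(x)=O(|x|^{\beta''}),\qquad\beta''=\min\{r+1,\lfloor\beta\rfloor+1\}>\beta .
\end{equation}

On the other hand, $A=D\tilde g(0)=D^2\widetilde V(0)$ is symmetric. By convexity and \eqref{eq:conorm}, applied to $\widetilde\Phi$, we have $A\ge\sqrt\lambda\,I$. By \eqref{eq:herman},
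\[
A+\lambda A^{-1}=(1+\lambda)I+D^2\Phi(0).
\]
Hence the smallest eigenvalue of $A$ is $s<1$. For each small $\eps>0$, the strong stable manifold theorem provides $x\ne0$ near $0$ with $|\tilde g^n(x)|\le C(s+\eps)^n$. Now \eqref{eq:sandwich} and \eqref{eq:flat} give
\[
0<\lambda^n\Psi(x)\le\delta(\tilde g^n(x))\le C(s+\eps)^{n\beta''}\qquad\text{for all }n .
\]
Thus $s^\beta=\lambda\le(s+\eps)^{\beta''}$, which is false for small $\eps$. This contradiction identifies the interior of $\mathcal P_r$ and completes the proof of Theorem~\ref{thm:ECS}.\qed

\end{document}
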